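# A short, self-contained proof of the classification of large affine spaces of constant rank matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge p\ge r\ge 1$, and let $\mathbb F$ be a field with more than $r+1$ elements. De Seguins Pazzis proved that the greatest dimension of an affine space of $n\times p$ matrices of rank $r$ is $\binom r2+r(n-r)$, and he classified the spaces of that dimension. His proof rests on earlier classification theorems for affine spaces of invertible and of injective matrices. We prove both results, including uniqueness in the classification, using only elementary linear algebra.

## 1. Introduction

Write $\mathrm M_{n,p}$ for the space of $n\times p$ matrices over $\mathbb F$. Affine spaces are nonempty, and the *direction* of an affine space is its vector space of differences. Two spaces of matrices are *equivalent*, written $\mathcal S\sim\mathcal S'$, if $\mathcal S'=P\mathcal SQ$ for invertible $P$ and $Q$. An affine subspace of $\mathrm M_{k,k}$ is *optimal* if it consists of invertible matrices and has dimension $\binom k2$. The upper unitriangular matrices are an example. We allow empty blocks, and regard $\mathrm M_{0,0}$ as optimal.

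Fix $n\ge p\ge r\ge1$ and put
$$d=\binom r2+r(n-r).$$
Let $r=s+t$ with $s,t\ge0$, and let $\mathcal M\subseteq \mathrm M_{t,t}$ and $\mathcal N\subseteq \mathrm M_{s,s}$ be optimal. Define
$$\mathcal M\wedge\mathcal N=\begin{bmatrix} *&\mathcal N&*\\ \mathcal M&0&0\\ *&0&0\end{bmatrix}\subseteq \mathrm M_{n,p}.$$
The row blocks have sizes $s,t,n-r$ and the column blocks have sizes $t,s,p-r$. The blocks vary independently, and the starred ones are arbitrary. Every matrix in this space has rank $r$, and the dimension of the space is
$$st+\binom t2+t(n-r)+\binom s2+s(p-r)=d-s(n-p).\tag{1}$$

**Theorem** (de Seguins Pazzis [1, Theorems 1.2 and 1.3]). *Assume $|\mathbb F|>r+1$.*

*(i) The greatest dimension of an affine subspace of $\mathrm M_{n,p}$ of constant rank $r$ is $d$.*

*(ii) If $p>r$, every such subspace $\mathcal S$ of dimension $d$ is equivalent to some $\mathcal M\wedge\mathcal N$, with $s=0$ if $n>p$.*

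*(iii) In (ii), the equivalence class of $\mathcal S$ determines $(s,t)$ and the equivalence classes of $\mathcal M$ and $\mathcal N$.*

### Previous work

Rubei [5] proved (i) over $\mathbb R$. Independently of [1], she also proved it for $|\mathbb F|>r+1$ in characteristic other than $2$, as a case of a result on ranks in a range [6]. Both [1] and [6] quote the bound $\binom r2$ for affine spaces of invertible matrices. That bound is due to Meshulam [3] over $\mathbb R$ and algebraically closed fields, and to Quinlan [4] and de Seguins Pazzis [7] in general.

The only earlier proof of (ii) and (iii) that I know is the one in [1]. It has three further ingredients:

- the Flanders–Atkinson identities $BA^jC=0$ for $j=0,1,2$;
- a transitivity lemma for optimal spaces, derived from a combinatorial result of [7];
- the classification of the largest affine spaces of injective matrices [8].

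The last is the deepest. Its proof is a long induction that uses the classification of optimal spaces by nonisotropic quadratic forms [9]. For large fields, [10] shortens the proof in [9] by appealing to Atkinson's theorem on primitive spaces.

### What is new

The contribution of this paper is the proof, which takes none of these results as input. There are two main simplifications.

1. **Injective matrices** (Section 2). One short duality argument gives both the dimension bound and its equality case. It replaces everything needed from [4, 7, 8, 9]. Those papers also cover smaller fields, which the Theorem does not require.
2. **Reduction to the injective case** (Section 4). Maximality forces certain rank one matrices into the direction of $\mathcal S$, and these force the block structure. This removes the transitivity lemma and all the identities with $j\ge1$.

Uniqueness (Section 5) is also shorter, because we give explicit formulas for the subspaces that define the blocks. Section 3 is not new: it reproduces a computation of Flanders [2] and the dimension count of [1]. The final count in Section 4 also follows [1].

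Throughout, vectors are columns and $U^\perp$ is taken with respect to the form $x^Ty$. For $A\in\mathrm M_{r,r}$, we write $A\oplus0$ for the $n\times p$ matrix with upper left block $A$ and zeros elsewhere.

## 2. Affine spaces of injective matrices

**Proposition 1.** *Let $0\le k\le m$ and $|\mathbb F|>k+1$. Let $\mathcal K\subseteq\mathrm M_{m,k}$ be an affine space of injective matrices. Then $\operatorname{codim}\mathcal K\ge\binom{k+1}2$, that is,*
$$\dim\mathcal K\le\binom k2+k(m-k).$$
*If equality holds, then $P\mathcal K=\begin{bmatrix}\mathcal M\\ *\end{bmatrix}$ for some invertible $P$ and some optimal $\mathcal M\subseteq\mathrm M_{k,k}$.*

Studying a matrix space through its evaluation maps is a familiar device; see [10]. We apply it to the space of linear equations of $\mathcal K$.

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$. We may assume $\operatorname{codim}\mathcal K\le\binom{k+1}2$. The vector space
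$$\Lambda=\{Y\in\mathrm M_{m,k}:\ K\mapsto\operatorname{tr}(Y^TK)\text{ is constant on }\mathcal K\}$$
has dimension $\operatorname{codim}\mathcal K$. We first show that
$$\dim\Lambda\ge\binom k2+\dim\Lambda h\qquad\text{for every nonzero }h\in\mathbb F^k.\tag{2}$$
Replacing $\mathcal K$ by $\mathcal KQ$ replaces $\Lambda$ by $\Lambda (Q^T)^{-1}$, so it suffices to treat the last standard basis vector $h$. The kernel of $Y\mapsto Yh$ on $\Lambda$ then consists of the equations that do not involve the last column. Its dimension is therefore the codimension of the space obtained from $\mathcal K$ by deleting the last column. By induction this is at least $\binom k2$, which proves (2).

Now fix $h\ne0$ for which $E=\Lambda h$ has the largest dimension, say $e$. By (2), $e\le k$. Choose $Y_1,\dots,Y_e\in\Lambda$ so that $Y_1h,\dots,Y_eh$ is a basis of $E$. We claim that
$$Kx\notin E^\perp\qquad\text{for all }K\in\mathcal K\text{ and all }x\ne0.\tag{3}$$

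Fix $x\neq0$. The affine subspace $\mathcal Kx$ of $\mathbb F^m$ misses $0$, so some $y\in\mathbb F^m$ satisfies $y^TKx=1$ for all $K\in\mathcal K$. In particular $yx^T\in\Lambda$. It suffices to prove $y\in E$.

Choose $g$ with $x^Tg=1$. For all $\lambda\in\mathbb F$ but one, we have $x^T(h+\lambda g)\ne0$. For these $\lambda$, the $e+1$ vectors
$$Y_1(h+\lambda g),\ \dots,\ Y_e(h+\lambda g),\ y$$
lie in $\Lambda(h+\lambda g)$, so they are dependent by the maximality of $e$. Each minor of order $e+1$ formed from them is thus a polynomial in $\lambda$ of degree at most $e$ with at least $|\mathbb F|-1>e$ roots, and so it vanishes identically. Taking $\lambda=0$ gives $y\in E$. This proves (3).

Choose an invertible $P$ with $PE^\perp=0\times\mathbb F^{m-e}$. By (3), the first $e$ rows of every matrix in $P\mathcal K$ form an injective matrix. Hence $e=k$, and (2) gives $\operatorname{codim}\mathcal K\ge\binom{k+1}2$. The inequality is now proved for this $k$ and every $m$.

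Finally, the top $k\times k$ blocks of $P\mathcal K$ form an affine space $\mathcal M$ of invertible matrices. The inequality for $m=k$ gives $\dim\mathcal M\le\binom k2$. Comparing dimensions in the inclusion $P\mathcal K\subseteq\begin{bmatrix}\mathcal M\\ *\end{bmatrix}$ shows that it is an equality and that $\mathcal M$ is optimal. ∎

## 3. The dimension bound

From now on $|\mathbb F|>r+1$, and $\mathcal S\subseteq\mathrm M_{n,p}$ is an affine space of constant rank $r$ with direction $S$.

**Lemma 2** (Flanders).

*(a) Suppose $G\oplus0\in\mathcal S$, where $G\in\mathrm{GL}_r$. Then every $\begin{bmatrix}A&C\\B&D\end{bmatrix}\in S$ with $A\in \mathrm M_{r,r}$ satisfies $D=0$ and $BG^{-1}C=0$.*

*(b) For all $M\in\mathcal S$ and $X\in S$, we have $X(\ker M)\subseteq\operatorname{im}M$.*

*Proof.* Let $b^T$ be a row of $B$, let $c$ be a column of $C$, and let $\delta$ be the corresponding entry of $D$. The polynomial
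$$\det\begin{bmatrix}G+\lambda A&\lambda c\\ \lambda b^T&\lambda\delta\end{bmatrix}=\lambda\delta\det(G+\lambda A)-\lambda^2\,b^T\operatorname{adj}(G+\lambda A)\,c$$
has degree at most $r+1$ and vanishes on $\mathbb F$, so it is zero. The coefficient of $\lambda$ gives $\delta=0$. The coefficient of $\lambda^2$ then gives $b^TG^{-1}c=0$. Part (b) is the statement $D=0$ in bases where $M=I_r\oplus0$. ∎

After an equivalence, we may assume that $J=I_r\oplus0$ lies in $\mathcal S$. Every $X\in S$ then has the form
$$X=\begin{bmatrix}A&C\\B&0\end{bmatrix}.$$
Let $\Gamma$ be the vector space of all pairs $(B,C)$ that occur, and let $T=\{A: A\oplus0\in S\}$. Then $\dim\mathcal S=\dim T+\dim\Gamma$. The affine space $I_r+T$ consists of invertible matrices, so Proposition 1 gives $\dim T\le\binom r2$. Lemma 2 gives
$$BG^{-1}C=0\qquad\text{for all }(B,C)\in\Gamma\text{ and }G\in I_r+T.\tag{4}$$

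Let $U\subseteq\mathbb F^r$ be the span of the columns of all the blocks $C$. Put $s=\dim U$ and $t=r-s$. The projection $(B,C)\mapsto C$ on $\Gamma$ has rank at most $s(p-r)$. If $(B',0)$ is in its kernel, then (4) gives $B'C=(B+B')C-BC=0$ for every $(B,C)\in\Gamma$, so $B'U=0$. Therefore
$$\dim\Gamma\le t(n-r)+s(p-r).\tag{5}$$
It follows that $\dim\mathcal S\le d-s(n-p)\le d$. By (1), the spaces $\mathcal M\wedge\mathcal N$ with $s=0$ attain this bound. This proves (i).

## 4. The case of equality

Assume that $p>r$ and $\dim\mathcal S=d$. Then $\dim T=\binom r2$, equality holds in (5), and $s=0$ if $n>p$.

**Step 1.** *If $(B,C)\in\Gamma$, $b^T$ is a row of $B$, and $c$ is a column of $C$, then $cb^T\in T$.*

For $G\in I_r+T$ and $\lambda\in\mathbb F$, identity (4) gives
$$\det(G+\lambda cb^T)=(1+\lambda b^TG^{-1}c)\det G=\det G\ne0.$$
So $I_r+T+\mathbb Fcb^T$ is an affine space of invertible matrices. By Proposition 1 its dimension is at most $\binom r2=\dim T$. Hence $cb^T\in T$.

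**Step 2.** *We have*
$$\Gamma=\{B: BU=0\}\times\{C:\operatorname{im}C\subseteq U\},\tag{6}$$
$$ub^T\in T\qquad\text{for all }u\in U\text{ and }b\in U^\perp.\tag{7}$$

Take $(B,C)$ and $(B',C')$ in $\Gamma$. Let $b^T,b'^T$ be the $i$-th rows of $B,B'$, and let $c,c'$ be the $j$-th columns of $C,C'$. By Step 1,
$$R=(c+c')(b+b')^T-c'b'^T\in T.$$
Since $b^Tc=0$, we have $Rc=\mu c$ with $\mu=b'^Tc$. If $\mu\ne0$, then $c\ne0$ and the matrix $I_r-\mu^{-1}R\in I_r+T$ is singular, which is impossible. So $\mu=0$ for all $i,j$, that is, $B'C=0$.

The two pairs were arbitrary, so $\Gamma$ is contained in the right side of (6). Equality in (5) then gives (6). Since $n,p>r$, any $b\in U^\perp$ and $u\in U$ now occur as a row and a column of a single pair in $\Gamma$. Step 1 gives (7).

**Step 3.** *Every $X=\begin{bmatrix}A&C\\B&0\end{bmatrix}\in S$ satisfies $AU\subseteq U$.*

By (6), $X$ is the sum of an element of $S$ with $C=0$ and one with $B=0$. It suffices to treat these two cases.

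Suppose $C=0$, and put $M=J+X\in\mathcal S$. The last $p-r$ columns of $M$ vanish, so Lemma 2(b) and the definition of $U$ give $U\times0\subseteq\operatorname{im}M$. Given $u\in U$, we can therefore choose $v\in\mathbb F^r$ with
$$M\begin{bmatrix}v\\0\end{bmatrix}=\begin{bmatrix}u\\0\end{bmatrix}.$$
If $v\notin U$, choose $b\in U^\perp$ with $b^Tv=1$. By (7), the matrix $M-(ub^T\oplus0)$ belongs to $\mathcal S$. It kills both $(v,0)$ and $0\times\mathbb F^{p-r}$, so its rank is less than $r$, a contradiction. Hence $v\in U$. This shows $U\subseteq(I_r+A)U$. Equality follows by dimension, so $AU\subseteq U$.

Suppose $B=0$. By (6), the columns of the upper right blocks of $S^T$ span $U^\perp$. Transposing (7) exchanges the roles of $U$ and $U^\perp$. The preceding paragraph, which did not use $n\ge p$, therefore applies to $\mathcal S^T$ and $U^\perp$. It gives $A^TU^\perp\subseteq U^\perp$, that is, $AU\subseteq U$.

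**Conclusion.** Conjugating the upper left block by a change of bases that fixes $J$, we may assume $U=\mathbb F^s\times0$. By Steps 2 and 3, the first $s$ and the last $p-r$ columns of every matrix in $\mathcal S$ vanish below row $s$. Move the other $t$ columns to the front. Every matrix in $\mathcal S$ now has the form
$$\begin{bmatrix}H&L\\K&0\end{bmatrix},\qquad H\in\mathrm M_{s,t},\quad K\in\mathrm M_{n-s,t},\quad L\in\mathrm M_{s,p-t}.\tag{8}$$
Its rank $s+t$ is at most $s+\operatorname{rk}K$ and at most $t+\operatorname{rk}L$. So $K$ and $L^T$ are injective.

Let $\mathcal K$ and $\mathcal L$ be the affine spaces of blocks $K$ and $L$ that occur. Proposition 1 and (1) give
$$d=\dim\mathcal S\le st+\dim\mathcal K+\dim\mathcal L\le d-s(n-p)=d.$$
Thus $\mathcal S=\begin{bmatrix}*&\mathcal L\\ \mathcal K&0\end{bmatrix}$, and both $\mathcal K$ and $\mathcal L^T$ attain the bound of Proposition 1. By its equality case, operations on the last $n-s$ rows and the last $p-t$ columns bring $\mathcal K$ to $\begin{bmatrix}\mathcal M\\ *\end{bmatrix}$ and $\mathcal L$ to $\begin{bmatrix}\mathcal N&*\end{bmatrix}$, with $\mathcal M$ and $\mathcal N$ optimal. Hence $\mathcal S\sim\mathcal M\wedge\mathcal N$. This proves (ii).

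## 5. Uniqueness

Let $p>r$ and $\mathcal S=\mathcal M\wedge\mathcal N$, with its matrices written as in (8). We recover $s$, $\mathcal M$ and $\mathcal N$ from $\mathcal S$ without reference to bases. Put
$$W=\mathbb F^s\times0\subseteq\mathbb F^n,\qquad V=0\times\mathbb F^{p-t}\subseteq\mathbb F^p.$$
For every $M\in\mathcal S$ we have
$$V=M^{-1}(W),\qquad W=\{Xz: X\in S,\ z\in\ker M\}.\tag{9}$$
The first equality holds because the block $K$ of $M$ is injective. It implies $\ker M\subseteq V$, so every $Xz$ in (9) lies in $W$. Conversely, take a nonzero $z\in\ker M$. The first $r$ columns of $M$ are independent, so one of the last $p-r$ coordinates of $z$ is nonzero. The upper right $s\times(p-r)$ block of $\mathcal M\wedge\mathcal N$ is arbitrary, so $Sz\supseteq W$. This proves (9).

By (9), any equivalence between two spaces of this form matches their subspaces $W$, and then their subspaces $V$. It therefore preserves $s=\dim W$ and $t=r-s$. It also preserves the equivalence classes of the spaces of induced maps $\mathbb F^p/V\to\mathbb F^n/W$ and $V\to W$. These spaces are
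$$\mathcal K=\begin{bmatrix}\mathcal M\\ *\end{bmatrix}\qquad\text{and}\qquad\mathcal L=\begin{bmatrix}\mathcal N&*\end{bmatrix}.$$

The vectors $Kx$, with $K\in\mathcal K$ and $x\ne0$, are exactly the vectors of $\mathbb F^{n-s}$ outside $Z=0\times\mathbb F^{n-r}$. So $\mathcal K$ determines $Z$, and $\mathcal M$ is the space of induced maps $\mathbb F^t\to\mathbb F^{n-s}/Z$. The equivalence class of $\mathcal K$ therefore determines that of $\mathcal M$. The same argument applied to $\mathcal L^T$ determines the class of $\mathcal N$. This proves (iii) and completes the proof of the Theorem. ∎

**Remark.** The hypothesis $|\mathbb F|>r+1$ cannot be weakened in general. Rubei [6] gave a counterexample to (i) over $\mathbb F_3$ with $r=2$, and it extends directly. Let $\mathbb F=\{a_1,\dots,a_q\}$ with $q\le r+1$, and let $n=p=r+1$. Consider all upper triangular matrices whose diagonal is $(x-a_1,\dots,x-a_q,1,\dots,1)$ for some $x\in\mathbb F$. Each has exactly one zero on the diagonal, hence rank $r$. They form an affine space of dimension $\binom{r+1}2+1=d+1$.

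## References

[1] C. de Seguins Pazzis, *On affine spaces of rectangular matrices with constant rank*, arXiv:2405.02689 (2024).

[2] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962).

[3] R. Meshulam, *On two extremal matrix problems*, Linear Algebra Appl. 114/115 (1989).

[4] R. Quinlan, *Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman*, Linear Algebra Appl. 434 (2011).

[5] E. Rubei, *Affine subspaces of matrices with constant rank*, Linear Algebra Appl. 644 (2022), 259–269.

[6] E. Rubei, *Affine subspaces of matrices with rank in a range*, arXiv:2405.04694 (2024).

[7] C. de Seguins Pazzis, *On the matrices of given rank in a large subspace*, Linear Algebra Appl. 435 (2011); arXiv:1004.0579.

[8] C. de Seguins Pazzis, *Large affine spaces of matrices with rank bounded below*, Linear Algebra Appl. 437 (2012); arXiv:1102.4027.

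[9] C. de Seguins Pazzis, *Large affine spaces of non-singular matrices*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1102.2493.

[10] C. de Seguins Pazzis, *From primitive spaces of bounded rank matrices to a generalized Gerstenhaber theorem*, Q. J. Math. 65 (2014); arXiv:1211.5118.
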